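# Optimal pressure and force estimates for the Eulerian cut finite element method for Navier–Stokes flow in moving domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Eulerian cut finite element method, with Taylor–Hood elements of degree $k\ge2$ and BDF time stepping of order $s\le6$, for the Navier–Stokes equations in a moving domain. An optimal $L^2$ estimate for the pressure has been open for this method, even for the Stokes equations and on average in time. For $h^2\lesssim\tau\lesssim h$ we prove that the pressure, the velocity gradient and the hydrodynamic force converge with order $h^k+\tau^s$ at every time step. The velocity converges in $L^2$ with order $h^{k+1}+\tau^s$.

## 1. Introduction

The Eulerian method of Lehrenfeld and Olshanskii [10] solves problems in moving domains on a fixed mesh. A ghost penalty extends each discrete solution to a narrow band, so that ordinary backward differences can be used in time. For incompressible flow, the velocity from the previous step is no longer discretely divergence free. This defeats the usual proof of pressure estimates.

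**Previous results.** Let $h$ be the mesh size and $\tau$ the time step.

- Burman, Frei and Massing [2] treat the Stokes equations with stabilized equal-order elements and BDF1 or BDF2. Their velocity estimates are optimal. Their $L^2(L^2)$ pressure estimate loses a factor $\tau^{-1/2}$, and they leave the optimal bound open.
- Von Wahl, Richter and Lehrenfeld [17] treat Taylor–Hood elements and obtain suboptimal bounds.
- The best bound for Taylor–Hood elements is due to Neilan and Olshanskii [12]. For the Oseen equations, BDF1 and $h^2\lesssim\tau\lesssim h$, they prove, apart from a geometry error,
$$\max_n\|u^n-u_h^n\|^2+\tau\sum_n\big(\|\nabla(u^n-u_h^n)\|^2+h^2\|\nabla(p^n-p_h^n)\|^2\big)\lesssim(h^k+\tau)^2 .$$
For the $L^2(L^2)$ pressure error this gives only $h^{k-1}+\tau/h$.
- Olshanskii and von Wahl [14] note that these pressure bounds are not optimal. They link spurious force oscillations to the lack of pressure control at individual time steps, and propose a modified method with a ghost penalty on every face.
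- Fernández, Li and Olshanskii [3] analyse a time-continuous method with such a global penalty for the harder problem of fluid–structure interaction. Their pressure estimate has order $k-1$.

**What is new.** Theorem 1 settles the pressure problem for the original narrow-band Taylor–Hood method. The estimate is optimal in $L^\infty(L^2)$, and hence in $L^2(L^2)$. The theorem also covers the nonlinear equations and BDF orders up to six. It gives optimal $L^\infty(L^2)$ and $L^\infty(H^1)$ velocity estimates and convergence of the instantaneous force. We assume a prescribed motion, a smooth solution, exact integration over cut elements and projected starting values.

**The idea.** We start from an observation that Olshanskii, Reusken and Schwering [13] made for flows on surfaces. The edge-bubble function that controls $h\|\nabla p_h\|$ is smaller by a factor $h$ in $L^2$ than in energy, and when $h^2\lesssim\tau$ this gain pays for the discrete time derivative. In [12, 13] the observation closes an energy estimate.

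We use it instead in a single time step, to close a parabolic duality argument. This shows that the discrete velocity is within $(h\tau)^{1/2}(h^k+\tau^s)$ of a corrected Stokes projection in $L^\infty(L^2)$. The extra factor $(h\tau)^{1/2}$ is what the unscaled pressure estimate needs.

## 2. The method and the main theorem

Let $d\in\{2,3\}$ and let $\Lambda\subset\mathbb R^d$ be an open box. Let $w$ be a smooth divergence-free field with compact support in $\Lambda\times[0,T]$, and let $\Phi_{t,t'}$ be its flow from time $t'$ to time $t$. Let $\Omega(0)\Subset\Lambda$ be a smooth connected domain. Put $\Omega(t)=\Phi_{t,0}\Omega(0)$, with boundary $\Gamma(t)$ and outer normal $\nu$. We consider a smooth solution $U=(u,p)$ of
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega(t),\qquad u=w\ \text{ on }\Gamma(t).$$
We extend $U$ smoothly, with compact support in $\Lambda\times[0,T]$ and $\operatorname{div}u=0$, by extending a vector potential as in [12, §2.1].

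**Time stepping.** Let $t_n=n\tau$ for $0\le n\le N=T/\tau$. A superscript $n$ refers to time $t_n$. Define $\alpha(x)=\sum_{j=0}^s\alpha_jx^j=\sum_{j=1}^s(1-x)^j/j$ and
$$Dv^n=\frac1\tau\sum_{j=0}^s\alpha_jv^{n-j},\qquad \hat v^n=\sum_{j=1}^s(-1)^{j-1}\binom sj v^{n-j}.$$
Let $\Sigma^n$ be the set of points within distance $s\tau\max_t\|w\cdot\nu\|_{L^\infty(\Gamma(t))}$ of $\Gamma^n$. Then the symmetric difference satisfies
$$\Omega^n\triangle\Omega^i\subset\Sigma^n\cap\Sigma^i\qquad(|n-i|\le s).\tag{1}$$

**Meshes.** We use shape-regular, quasi-uniform simplicial meshes of $\Lambda$ in which every element has a vertex inside $\Lambda$. At step $n$ there are active meshes $\mathcal T_p^n\subset\mathcal T_u^n$, covering regions $\omega_p^n\subset\omega_u^n$. There are also sets $\mathcal F_p^n,\mathcal F_u^n$ of interior faces of these meshes. With a fixed constant $c_0$, we make the usual assumptions:

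- $\mathcal T_p^n$ contains every closed element meeting $\overline{\Omega^n}$, and $\mathcal T_u^n$ also contains every element meeting $\Sigma^n$.
- Active elements lie within $c_0h$ of $\Omega^n$. The faces in $\mathcal F_p^n\cup\mathcal F_u^n$ lie within $c_0h$ of $\Gamma^n$.
- For $*\in\{u,p\}$, each element of $\mathcal T_*^n$ is joined to an element contained in $\overline{\Omega^n}$ by a chain of at most $c_0$ elements that crosses only faces of $\mathcal F_*^n$.

No relation between the sets at different steps is assumed.

Let $X^n=V^n\times Q^n$ consist of continuous piecewise polynomial velocities of degree $k$ on $\mathcal T_u^n$ and pressures of degree $k-1$ on $\mathcal T_p^n$.

**The scheme.** Write $(\cdot,\cdot)_n$ and $\|\cdot\|_n$ for the product and norm of $L^2(\Omega^n)$, and $\langle\cdot,\cdot\rangle_n$ for the product of $L^2(\Gamma^n)$. For a set $G$, $\|\cdot\|_G$ is the $L^2(G)$ norm. For $Y=(y,r)$ and $V=(v,q)$ put
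$$a^n(y,v)=(\nabla y,\nabla v)_n-\langle\partial_\nu y,v\rangle_n-\langle y,\partial_\nu v\rangle_n+\gamma h^{-1}\langle y,v\rangle_n,$$
$$B^n(Y,V)=a^n(y,v)+(\nabla r,v)_n+(y,\nabla q)_n .$$
The ghost penalties act on jumps of normal derivatives:
$$S_u^n(y,v)=\gamma_u\sum_{F\in\mathcal F_u^n}\sum_{j=1}^kh^{2j-1}\!\int_F[\partial_F^jy]\cdot[\partial_F^jv],\qquad S_p^n(r,q)=\gamma_p\sum_{F\in\mathcal F_p^n}\sum_{j=1}^{k-1}h^{2j+1}\!\int_F[\partial_F^jr][\partial_F^jq].$$
Set $S^n(Y,V)=S_u^n(y,v)-S_p^n(r,q)$ and $B_h^n=B^n+S^n$. The parameters $\gamma_u,\gamma_p>0$ are fixed, and $\gamma$ is fixed and large enough for the coercivity in (9) below.

Write $\mathcal AY=-\Delta y+\nabla r$. If $Y\in H^2\times H^1$ and $\operatorname{div}y=0$, integration by parts gives
$$B^n(Y,V)=(\mathcal AY,v)_n+\langle y,\gamma h^{-1}v-\partial_\nu v+q\nu\rangle_n .\tag{2}$$
The *Stokes projection* $R^nY=(y_R,r_R)\in X^n$ of such a $Y$ is defined by $B_h^n(R^nY,V)=B^n(Y,V)$ for all $V\in X^n$.

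For $n<s$, let $U_h^n=R^nU^n$. For $n\ge s$, find $U_h^n=(u_h^n,p_h^n)\in X^n$ such that, for all $V\in X^n$,
$$(Du_h^n+\hat u_h^n\cdot\nabla u_h^n,v)_n+B_h^n(U_h^n,V)=(f^n,v)_n+\langle w^n,\gamma h^{-1}v-\partial_\nu v+q\nu\rangle_n.\tag{3}$$
Pressures are determined up to constants. For a component $\Gamma'$ of $\Gamma^n$, the force is $\mathsf F_{\Gamma'}(V)=\int_{\Gamma'}(\nabla v+\nabla v^T)\nu-q\nu$.

**Theorem 1.** *Let $k\ge2$, $1\le s\le6$ and $c_1,\kappa>0$. If $s\ge3$, assume $\kappa\le\kappa_0$, where $\kappa_0>0$ is a constant independent of $h$ and $\tau$. There are $h_0,C>0$ such that, whenever*
$$h\le h_0,\qquad h^2\le\kappa\tau,\qquad\tau\le c_1h,$$
*the scheme (3) is uniquely solvable and, for all $s\le n\le N$,*
$$\|u^n-u_h^n\|_n\le C(h^{k+1}+\tau^s),$$
$$\|\nabla(u^n-u_h^n)\|_n+\inf_{c\in\mathbb R}\|p^n-p_h^n-c\|_n+|\mathsf F_{\Gamma'}(U^n-U_h^n)|\le C(h^k+\tau^s).$$
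*The constants do not depend on how the boundary cuts the mesh.*

For $s\le2$ both $\kappa$ and $c_1$ are arbitrary, so the whole parameter range of [12] is covered.

Below, $h$ is small, and constants in $\lesssim$ are independent of $h$, $\tau$, the time indices and the cuts. We put
$$\varepsilon=h^k+\tau^s .$$
For a function $v^n$ belonging to step $n$, $\bar v^n$ equals $v^n$ on $\Omega^n$ and zero elsewhere. We write $\|\cdot\|_{-j}$ for the norm of $H^{-j}(\mathbb R^d)$, and $\|Y\|_{\mathcal H^j}=\|y\|_{H^{j+1}}+\|r\|_{H^j}$. When a final index $m$ is fixed, $\sigma_n=t_m-t_n+\tau$.

## 3. Tools

### 3.1 Transport

As in [9], we transport vector fields by $P_{t,t'}v=(\nabla\Phi_{t,t'}\,v)\circ\Phi_{t,t'}^{-1}$ and scalars by $P_{t,t'}q=q\circ\Phi_{t,t'}^{-1}$. This preserves zero divergence and zero boundary values. By the chain rule and interpolation, for fixed $a\ge0$,
$$\|(P_{t,t'}-P_{\tilde t,\tilde t'})v\|_{H^a(\mathbb R^d)}\lesssim(|t-\tilde t|+|t'-\tilde t'|)\|v\|_{H^{a+1}(\mathbb R^d)},\tag{4}$$
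$$\|\mathcal AP_{t,t'}Y-P_{t,t'}\mathcal AY\|_{\Omega(t)}\lesssim|t-t'|\,\|Y\|_{\mathcal H^1}.\tag{5}$$
Let $\mathcal E^0$ be Stein's extension operator for $\Omega^0$, and put $\mathcal E^n=P_{t_n,0}\mathcal E^0P_{0,t_n}$. Then $\mathcal E^nP_{t_n,t_m}=P_{t_n,t_m}\mathcal E^m$.

### 3.2 The Stokes operator and BDF smoothing

Let $\Pi$ be the Leray projection and $A=-\Pi\Delta$ the Dirichlet Stokes operator on $\Omega^m$. We use three classical facts.

- The Dirichlet Stokes problem $\mathcal AY=\psi$ satisfies $\|Y\|_{\mathcal H^{j+1}}\lesssim\|\psi\|_{H^j}$ for $j=0,1$.
- $\|A^{1/2}y\|_m=\|\nabla y\|_m$.
- $\|A^{1/8}\Pi\psi\|_m\lesssim\|\psi\|_{H^{1/4}}$. Indeed, $\Pi$ is bounded on $H^{1/4}$, and the domain of $A^{1/8}$ is $H^{1/4}\cap\Pi L^2$ [4].

The constants are uniform because the domains form a compact smooth family.

Define $\beta_j$ by $\sum_j\beta_j(\lambda)x^j=(\alpha(x)+\lambda)^{-1}$. For $s\le6$, [15, Lemma 10.3] gives $c,\lambda_0>0$ such that
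$$|\beta_j(\lambda)|\lesssim e^{-cj\lambda}\quad(0<\lambda\le\lambda_0),\qquad|\beta_j(\lambda)|\lesssim\lambda^{-1}e^{-cj}\quad(\lambda\ge\lambda_0).\tag{6}$$
The spectral theorem then gives
$$\|A^a\beta_{m-n}(\tau A)\|\lesssim\sigma_n^{-a}\qquad(0\le a\le1).\tag{7}$$

We also use a Gronwall inequality. If $x_n\ge0$, $0<a<1$ and $\tau$ is small, then
$$x_m\lesssim b+\tau\sum_{n\le m}\sigma_n^{-a}x_n\ \text{ for all }m\quad\Longrightarrow\quad x_m\lesssim b .\tag{8}$$
To prove it, multiply by $e^{-\lambda t_m}$ and take the maximum over $m$. The weighted kernel has mass $O(\tau^{1-a}+\lambda^{a-1})$, which is small for large $\lambda$. If $x_n$ is nondecreasing, the sum in (8) is nondecreasing in $m$. We use this when passing to running maxima.

### 3.3 Cut finite element estimates

Define
$$|||v|||_n^2=\|v\|_{H^1(\omega_u^n)}^2+h^{-1}\|v\|_{\Gamma^n}^2,\qquad|||V|||_n=|||v|||_n+\|q\|_{\omega_p^n},$$
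$$[V]_n^2=\|\nabla v\|_n^2+\|q\|_n^2+h^{-1}\|v\|_{\Gamma^n}^2+h\|\nabla v\|_{\Gamma^n}^2+h\|q\|_{\Gamma^n}^2 .$$
Let $|q|_S^2=S_p^n(q,q)$ and $|V|_S^2=S_u^n(v,v)+|q|_S^2$. Integrating the pressure terms by parts shows $|B^n(Y,V)|\lesssim[Y]_n[V]_n$.

Let $\omega_0^n$ be the union of the elements contained in $\overline{\Omega^n}$. The standard trace, inverse and ghost penalty estimates [10, 11] state that, for $V\in X^n$,
$$|||v|||_n^2\lesssim a^n(v,v)+S_u^n(v,v),\qquad[V]_n+|V|_S\lesssim|||V|||_n,\tag{9}$$
$$|q|_S\lesssim h\|\nabla q\|_{\omega_p^n}\lesssim h\|\nabla q\|_{\omega_0^n}+|q|_S,\qquad\|q\|_{\omega_p^n}\lesssim\|q\|_n+|q|_S.\tag{10}$$

Let $I$ denote Scott–Zhang interpolation of a Sobolev extension. For $1\le j\le k$,
$$[Y-IY]_n+|IY|_S+h^{-1}\|y-Iy\|_\Lambda+\|\nabla(y-Iy)\|_\Lambda\lesssim h^j\|Y\|_{\mathcal H^j}.\tag{11}$$
For $y\in H^1$,
$$\|y-Iy\|_n\lesssim h\|y\|_{H^1},\qquad|||Iy|||_n\lesssim\|y\|_{H^1}+h^{-1/2}\|y\|_{\Gamma^n}.\tag{12}$$

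Integration along normals gives
$$\|v\|_{\Sigma^n}\lesssim\tau^{1/2}\|v\|_{\Gamma^n}+\tau\|\nabla v\|_{\Sigma^n}\qquad(v\in H^1),\tag{13}$$
and therefore
$$\|v\|_{\Sigma^n}+\|\mathcal E^nv\|_{\Sigma^n}\lesssim(h\tau)^{1/2}|||v|||_n\qquad(v\in V^n).\tag{14}$$

The first part of the next lemma is the observation of [13], in the volume form used in [12]. The test function goes back to [1, 16]. The second part is the known inf-sup condition, cf. [7].

**Lemma 2.** *For $V=(v,q)\in X^n$,*
$$h\|\nabla q\|_{\omega_p^n}\lesssim|q|_S+\sup_{v'\in V^n}\frac{(\nabla q,v')_n}{|||v'|||_n+h^{-1}\|v'\|_n}.\tag{15}$$
*If $(q,1)_n=0$, then $|||V|||_n\lesssim\sup_{V'\in X^n}B_h^n(V,V')/|||V'|||_n$.*

*Proof.* Let $v'=h^2\sum_E\varphi_E(t_E\cdot\nabla q)t_E$, summed over the edges of the elements in $\omega_0^n$. Here $t_E$ is a unit tangent and $\varphi_E$ is the product of the hat functions of the two endpoints. Tangential derivatives of $q$ are continuous, so $v'\in V^n$. Scaling gives
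$$(\nabla q,v')_n=h^2\sum_E\int_{\Omega^n}\varphi_E(t_E\cdot\nabla q)^2\gtrsim h^2\|\nabla q\|_{\omega_0^n}^2,\qquad|||v'|||_n+h^{-1}\|v'\|_n\lesssim h\|\nabla q\|_{\omega_p^n}.$$
With (10), this proves (15).

Call the second supremum $J$. Testing with $(v,-q)$ gives $|||v|||_n^2+|q|_S^2\lesssim J\,|||V|||_n$. By (15), $h\|\nabla q\|_n\lesssim J+|||v|||_n+|q|_S$. Choose $y\in H_0^1(\Omega^n)$ with $\operatorname{div}y=-q$ and $\|y\|_{H^1}\lesssim\|q\|_n$. By (12),
$$\|q\|_n^2=(\nabla q,y-Iy)_n+(\nabla q,Iy)_n\lesssim(h\|\nabla q\|_n+J+|||v|||_n)\|q\|_n .$$
These bounds and (10) prove the claim. ∎

Thus $R^n$ is well defined up to a pressure constant. With a suitable choice of that constant, Lemma 2 and (11) give
$$[Y-R^nY]_n+|R^nY|_S+\|y-y_R\|_{H^1(\omega_u^n)}\lesssim h^j\|Y\|_{\mathcal H^j}\qquad(1\le j\le k).\tag{16}$$
Let $\Psi^n$ solve the Dirichlet Stokes problem $\mathcal A\Psi^n=\psi$ in $\Omega^n$. By (2) and the definition of $R^n$,
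$$(y-y_R,\psi)_n=B^n(Y-R^nY,\Psi^n-I\Psi^n)+S^n(R^nY,I\Psi^n).\tag{17}$$
Since $k\ge2$, it follows that
$$|(y-y_R,\psi)_n|\lesssim h^{j+1+i}\|Y\|_{\mathcal H^j}\|\psi\|_{H^i(\Omega^n)}\qquad(i=0,1).\tag{18}$$

## 4. The Stokes projection as a function of time

The penalized faces change abruptly, so $R^nU^n$ is not smooth in time. We compare it with the ordinary Taylor–Hood Stokes projection $U_\Lambda=(u_\Lambda,p_\Lambda)$ of $U$ on the whole box. Put
$$B_G(Y,V)=\int_G\nabla y:\nabla v-r\operatorname{div}v-q\operatorname{div}y .$$
Then $U_\Lambda$ is defined by $u_\Lambda|_{\partial\Lambda}=0$, $\int_\Lambda(p-p_\Lambda)=0$, and $B_\Lambda(U-U_\Lambda,V)=0$ for all Taylor–Hood pairs with $v|_{\partial\Lambda}=0$. This projection commutes with $\partial_t$.

We use the known estimate
$$\|\nabla(u-u_\Lambda)\|_{L^\infty(\Lambda)}+\|p-p_\Lambda\|_{L^\infty(\Lambda)}+h^{-1}\|u-u_\Lambda\|_\Lambda\lesssim h^k,\tag{19}$$
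which also applies to $\partial_tU$. The maximum-norm bounds are proved in [5, 6], and in [8] for $k=2$, $d=3$. The $L^2$ bound is the usual duality estimate.

**Lemma 3.** *On compact subsets of $\Lambda$, $|u-u_\Lambda|\lesssim h^{k+1}$. Moreover, up to a pressure constant,*
$$|U_\Lambda^n|_S+|||R^nU^n-U_\Lambda^n|||_n\lesssim h^{k+1/2}.$$

*Proof.* Fix a point $x_0$ and a unit vector $e$. Take the fundamental solution of $\Delta^2$ with pole $x_0$ and convolve it with a mollifier of radius $h$. Multiply by a cutoff that is supported in $\Lambda$ and equals one on a ball of fixed radius about $x_0$. Call the result $F$.

Then $\Delta^2F$ is the mollifier centred at $x_0$ plus a uniformly bounded function. Also $|\nabla^5F|\lesssim(h+|x-x_0|)^{-d-1}$. The pair
$$\Psi=\big((\nabla\operatorname{div}-\Delta)(Fe),\ \Delta\operatorname{div}(Fe)\big)$$
has divergence-free velocity, and $\mathcal A\Psi=e\,\Delta^2F$. Hence
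$$\Big|\int_\Lambda(u-u_\Lambda)\cdot e\,\Delta^2F\Big|=|B_\Lambda(U-U_\Lambda,\Psi-I\Psi)|\lesssim h^k\,h^2\|\nabla^5F\|_{L^1}\lesssim h^{k+1}.$$
By (19), the integral differs from $(u-u_\Lambda)(x_0)\cdot e$ by $O(h^{k+1})$. This proves the first claim.

By (19), interpolation and inverse estimates, each penalized face contributes $O(h^{2k+d})$ to $|U_\Lambda^n|_S^2$. There are $O(h^{1-d})$ such faces, so $|U_\Lambda^n|_S\lesssim h^{k+1/2}$.

Finally, for $V\in X^n$,
$$B_h^n(R^nU^n-U_\Lambda^n,V)=B^n(U^n-U_\Lambda^n,V)-S^n(U_\Lambda^n,V).$$
Split $V=V_0+V_1$, where $V_0$ keeps the nodal values at the nodes in $\Omega^n$ farther than $ch$ from $\Gamma^n$, and vanishes at the other nodes. For large fixed $c$, the right side vanishes on $V_0$ by the definition of $U_\Lambda$.

The function $V_1$ is supported in a band $G$ of active elements of width $O(h)$. Integration along normals inside $\Omega^n$, followed by scaling along the element chains, gives $\|v\|_G\lesssim h|||v|||_n$. Inverse estimates then give $|||V_1|||_n\lesssim|||V|||_n$. Since $|G|\lesssim h$, the pointwise bounds on $U-U_\Lambda$ show that the right side at $V_1$ is $O(h^{k+1/2})|||V|||_n$. Now apply Lemma 2. ∎

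Put $\rho^n=u^n-u_R^n$.

**Lemma 4.** $\|\bar\rho^n-\bar\rho^m\|_{-1}\lesssim h^{k+5/2}+h^{k+1}\min(h,|t_n-t_m|)$.

*Proof.* Let $\theta=|t_n-t_m|$. For $\theta\ge h$ the claim follows from (18). Assume $\theta<h$ and take $\|\psi\|_{H^1(\mathbb R^d)}=1$. Then $\|\Psi^i\|_{\mathcal H^2}\lesssim1$ for $i=n,m$.

Let $G$ be the union of the elements in $\Omega^n$ farther than $ch$ from $\Gamma^n$. For large fixed $c$, the set $G$ and its neighbouring elements lie in $\Omega^n\cap\Omega^m$, and $|\Omega^i\setminus G|\lesssim h$.

By Lemma 3 and (11), replacing $R^iU^i$ by $U_\Lambda^i$ in (17) costs $O(h^{k+5/2})$. After this replacement, the ghost penalty, the boundary integrals and the integrals over $\Omega^i\setminus G$ are also $O(h^{k+5/2})$, by Lemma 3 and (19). With $W=U-U_\Lambda$, we get
$$(\rho^i,\psi)_i=B_G(W^i,(1-I)\Psi^i)+O(h^{k+5/2}).$$
The difference of the two main terms is
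$$B_G(W^n-W^m,(1-I)\Psi^n)+B_G(W^m,(1-I)(\Psi^n-\Psi^m)).$$
The first term is $O(\theta h^{k+2})$, by (19) for $\partial_tU$.

By (4) and (5), $P_{t_n,t_m}\Psi^m$ solves the Dirichlet Stokes problem in $\Omega^n$ with right side $\psi+O(\theta)$ in $L^2$. So it differs from $\Psi^n$ by $O(\theta)$ in $\mathcal H^1$, up to a pressure constant. By (4), applied to an extension, it also differs from $\Psi^m$ by $O(\theta)$ in $\mathcal H^1(\Omega^n\cap\Omega^m)$. Since $I$ is local and preserves constants, the second term is $O(h^{k+1}\theta)$. ∎

## 5. A corrector for the time error

Define the truncation error and the linearized convection by
$$\mathfrak d^n=Du^n-\partial_tu(t_n)+(\hat u^n-u^n)\cdot\nabla u^n,\qquad\mathcal C^nv=\hat u^n\cdot\nabla v^n+\hat v^n\cdot\nabla u^n .$$
Then $\|\mathfrak d^n\|_{H^1}\lesssim\tau^s$.

Let $Z^n=(z^n,\varpi^n)$ vanish for $n<s$. For $n\ge s$, let it solve
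$$D\bar z^n+\mathcal C^n\bar z+\mathcal AZ^n=-\mathfrak d^n,\quad\operatorname{div}z^n=0\ \text{ in }\Omega^n,\qquad z^n|_{\Gamma^n}=0,\quad(\varpi^n,1)_n=0.\tag{20}$$
Each step is a coercive Oseen problem, because $\operatorname{div}\hat u^n=0$.

**Lemma 5.** $\max_n\|Z^n\|_{\mathcal H^1}\lesssim\tau^s$.

*Proof.* Put $x_n=\tau^s+\max_{i\le n}\|z^i\|_{H^2(\Omega^i)}$. Extension by zero is bounded on $H^{1/4}$, and $z^i$ has zero trace. Hence $\|\bar z^i\|_{H^{5/4}(\mathbb R^d)}\lesssim x_i$.

Fix $m$. Put $P_n=P_{t_m,t_n}$ and $\tilde Z^n=P_nZ^n$, with velocity $\tilde z^n$. In $\Omega^m$,
$$D\tilde z^n+\mathcal A\tilde Z^n=F_1^n+F_2^n,$$
where $F_1^n=\mathcal AP_nZ^n-P_n\mathcal AZ^n$ and
$$F_2^n=-P_n(\mathfrak d^n+\mathcal C^n\bar z)+\tau^{-1}\sum_j\alpha_j(P_{n-j}-P_n)\bar z^{n-j}.$$
By (4) and (5),
$$\|F_1^n\|_m\lesssim(t_m-t_n)\|Z^n\|_{\mathcal H^1},\qquad\|F_2^n\|_{H^{1/4}}\lesssim x_n .$$

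At $n=m$ we have $F_1^m=0$, and $D\tilde z^m$ is orthogonal to gradients. Testing with $\nabla\varpi^m$ gives $\|Z^m\|_{\mathcal H^1}\lesssim x_m$. This holds for every $m$.

Applying $\Pi$ and solving the recursion gives
$$z^m=\tau\sum_{n=s}^m\beta_{m-n}(\tau A)\,\Pi(F_1^n+F_2^n).$$
Use (7) with $a=1$ for $F_1^n$ and with $a=7/8$ for $F_2^n$. This yields
$$\|z^m\|_{H^2}\lesssim\|Az^m\|_m\lesssim\tau\sum_{n\le m}\sigma_n^{-7/8}x_n .$$
Now (8) gives $x_m\lesssim\tau^s$. ∎

Let $z_R^n$ be the velocity of $R^nZ^n$, and define $\eta^n=\rho^n+\bar z^n-z_R^n$ on $\omega_u^n$. Estimates (16) and (18), together with Lemmas 3–5, give
$$\|\eta^n\|_{H^1(\omega_u^n)}\lesssim\varepsilon,\qquad\|\eta^n\|_n+\|\eta^n\|_{\Gamma^n}\lesssim h\varepsilon,\qquad\|\bar\eta^n\|_{-1}\lesssim h^2\varepsilon,\tag{21}$$
$$\|\bar\eta^n-\bar\eta^m\|_{-1}\lesssim\varepsilon\big(h^{5/2}+h\min(h,|t_n-t_m|)\big).\tag{22}$$
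By (13) and $h^2\lesssim\tau$, we also have
$$\|\eta^n\|_{\Sigma^n}\lesssim\tau\varepsilon.\tag{23}$$

## 6. Stability in the maximum norm in time

In this section $\Theta^n=(\theta^n,\pi^n)\in X^n$ vanishes for $n<s$. For $s\le n\le N'$, where $N'\le N$, it satisfies
$$(D\bar\theta^n,v)_n+B_h^n(\Theta^n,V)=g^n(v)\qquad(V\in X^n),\tag{24}$$
with linear functionals $g^n$. Let $\|\cdot\|_*$ be the norm dual to $|||\cdot|||_n$ on $V^n$. Put
$$\mathcal N_n=|||\theta^n|||_n+|\pi^n|_S,\qquad K_m=\max_{s\le n\le m}\big(\|\theta^n\|_n+\tau^{1/2}\|g^n\|_*\big),$$
with $K_m=0$ for $m<s$.

Taking $V=(0,I\phi)$ in (24) gives
$$(\theta^n,\nabla\phi)_n=B^n\big((\theta^n,0),(0,\phi-I\phi)\big)+S_p^n(\pi^n,I\phi).$$
So, by (11),
$$|(\theta^n,\nabla\phi)_n|\lesssim h^j\mathcal N_n\|\phi\|_{H^j}\qquad(j=1,2).\tag{25}$$

**Lemma 6.** *We have*
$$\mathcal N_n+h\|\nabla\pi^n\|_n\lesssim\tau^{-1/2}K_n,\tag{26}$$
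*with a constant that is uniform for $\kappa\le1$. Moreover, for $\phi\in H^2(\mathbb R^d)$,*
$$|(\nabla\pi^n,\nabla\phi)_n|\lesssim(h\tau)^{-1/2}K_n\|\phi\|_{H^2}.\tag{27}$$

*Proof.* Note that $\|D\bar\theta^n\|_n\lesssim\tau^{-1}K_n$. Testing (24) with $(\theta^n,-\pi^n)$ gives $\mathcal N_n^2\lesssim\tau^{-1}K_n^2+\tau^{-1/2}K_n\mathcal N_n$. This bounds $\mathcal N_n$.

Testing with $(v,0)$ then gives
$$|(\nabla\pi^n+D\bar\theta^n,v)_n|\lesssim\tau^{-1/2}K_n|||v|||_n.\tag{28}$$
By (15), $h\|\nabla\pi^n\|_n\lesssim(\tau^{-1/2}+h\tau^{-1})K_n$. Since $h\le(\kappa\tau)^{1/2}$, this proves (26).

Let $\|\phi\|_{H^2}=1$ and $v=I\nabla\phi$. By (12), $|||v|||_n\lesssim h^{-1/2}$ and $\|v-\nabla\phi\|_n\lesssim h$. Thus (26) and (28) give
$$|(\nabla\pi^n+D\bar\theta^n,\nabla\phi)_n|\lesssim(h\tau)^{-1/2}K_n .$$
For $n-s\le i\le n$, estimates (1), (13), (14) and (25) give
$$|(\bar\theta^i,\nabla\phi)_n|\le|(\theta^i,\nabla\phi)_i|+\|\theta^i\|_{\Sigma^i}\|\nabla\phi\|_{\Sigma^i}\lesssim(h^2+h^{1/2}\tau)\mathcal N_i\lesssim\tau^{1/2}K_n .$$
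Hence $|(D\bar\theta^n,\nabla\phi)_n|\lesssim\tau^{-1/2}K_n$, and (27) follows. ∎

Below, $\langle\cdot,\cdot\rangle$ without a subscript is the duality pairing on $\mathbb R^d$.

**Proposition 7.** *Assume the step conditions of Theorem 1. Suppose that*
$$g^n(v)=\langle D\xi^n+\mu^n,\mathcal E^nv\rangle+l^n(v),$$
*where, for some $\delta>0$,*

(a) $\|\xi^n-\xi^m\|_{-1}\lesssim\delta\big(\tau^{1/2}+h^{-1/2}\min(h,|t_n-t_m|)\big)$ for $0\le n,m\le N'$;

(b) $h^{1/2}\|\mu^n\|_{-1}+h^{-1/2}\|\mu^n\|_{-2}\lesssim\delta$;

(c) $\|l^n\|_*\lesssim\delta+K_n$.

*Then $K_{N'}\lesssim\delta$.*

*Proof.* Since $\sum_j\alpha_j=0$ and $\tau\lesssim h$, the hypotheses give
$$\|D\xi^n+\mu^n\|_{-1}\lesssim\tau^{-1/2}\delta,\qquad\tau^{1/2}\|g^m\|_*\lesssim J_m:=\delta+\tau\sum_{n=s}^m\sigma_n^{-1/2}K_n.\tag{29}$$

Let $\ell=M\tau$, where $M>0$ is a constant to be chosen. In this proof, dependence of a constant on $M$ is shown as $C_M$. With $A$ and $\Pi$ taken on $\Omega^m$, put
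$$L_m=\|e^{-\ell A}\Pi\theta^m\|_m .$$
We first bound this low-frequency part of $\theta^m$ by duality, using the classical device of freezing the operator at the final time.

**Step 1: an approximate dual solution.** Fix $m$ and $\psi$ with $\|\psi\|_m=1$. Put $\psi_\ell=e^{-\ell A}\Pi\psi$. Define $\tilde y^n=\beta_{m-n}(\tau A)\psi_\ell$ for $n\le m$, and $\tilde y^n=0$ for $n>m$. With $D^*y^n=\tau^{-1}\sum_j\alpha_jy^{n+j}$, we have
$$D^*\tilde y^n+A\tilde y^n=\tau^{-1}\mathbf 1_{n=m}\,\psi_\ell.\tag{30}$$
Let $\tilde r^n$ be the mean-zero pressure with $\mathcal A(\tilde y^n,\tilde r^n)=A\tilde y^n$. Put $Y^n=(y^n,r^n)=P_{t_n,t_m}(\tilde y^n,\tilde r^n)$ for $n\le m$, and $Y^n=0$ otherwise. By (7) and Stokes regularity,
$$\|y^n\|_{H^1}\lesssim\sigma_n^{-1/2},\qquad\|Y^n\|_{\mathcal H^1}\lesssim\sigma_n^{-1},\qquad\|Y^n\|_{\mathcal H^2}\lesssim b_n:=\|A^{3/2}\tilde y^n\|_m.\tag{31}$$
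The two cases of (6) give $b_n\lesssim(\sigma_n+\ell)^{-3/2}+\tau^{-1}\ell^{-1/2}e^{-c(m-n)}$. Therefore
$$\tau\sum_nb_n\lesssim\ell^{-1/2},\qquad b_n\le C_M\sigma_n^{-3/2}.\tag{32}$$

We now transport (30) to time $t_n$. Apply (4) to the zero extensions of the $\tilde y^{n+j}$, which lie in $H^1(\mathbb R^d)$, and apply (5) to the Stokes term. Since $\sigma_{n+j}\ge\sigma_n/(s+1)$ for $n+j\le m$, we obtain in $L^2(\mathbb R^d)$
$$D^*\bar y^n+\overline{\mathcal AY^n}=\tau^{-1}\mathbf 1_{n=m}\,\bar\psi_\ell+F^n,\qquad\|F^n\|_{\mathbb R^d}\lesssim\sigma_n^{-1/2}.\tag{33}$$
Similarly, $\mathcal E^ny^n=P_{t_n,t_m}\mathcal E^m\tilde y^n$. Hence (4) with $a=1$, (30)–(32) and $\|\psi_\ell\|_{H^1}\lesssim\ell^{-1/2}$ give
$$\|D^*(\mathcal E y)^n\|_{H^1(\mathbb R^d)}\le C_M\sigma_n^{-3/2}.\tag{34}$$

**Step 2: low frequencies.** Test (33) with $\tau\bar\theta^n$ and sum over $s\le n\le m$. Summation by parts and (2) give
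$$(\theta^m,\psi_\ell)_m=\tau\sum_n\big[(D\bar\theta^n,y^n)_n+B^n(\Theta^n,Y^n)-(\theta^n,F^n)_n\big].$$
By (24) with $V=IY^n$, the first two terms in the bracket equal $g^n(Iy^n)$ plus
$$(D\bar\theta^n+\nabla\pi^n,y^n-Iy^n)_n+B^n\big((\theta^n,0),Y^n-IY^n\big)-S^n(\Theta^n,IY^n).$$
By (11) and (26), this remainder is $\lesssim h^2\tau^{-1/2}K_mb_n$. Note that only the scaled pressure gradient is needed here. By (32) and (33),
$$|(\theta^m,\psi_\ell)_m|\lesssim\kappa M^{-1/2}K_m+J_m+\Big|\tau\sum_ng^n(Iy^n)\Big|.\tag{35}$$

We claim that the last term is at most $C_MJ_m$. Since $y^n$ vanishes on $\Gamma^n$, (12) gives $|||Iy^n|||_n\lesssim\sigma_n^{-1/2}$. So $l^n$ contributes $O(J_m)$.

In the other terms we may replace $Iy^n$ by $y^n$. By (11), (29) and (32), this costs at most $C\delta\tau^{-1/2}h^2\ell^{-1/2}\le C_M\delta$. By (b) and (31),
$$|\langle\mu^n,\mathcal E^ny^n\rangle|\lesssim\delta\min\big(h^{-1/2}\sigma_n^{-1/2},\,h^{1/2}\sigma_n^{-1}\big)\le\delta\sigma_n^{-3/4},$$
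so $\mu^n$ contributes $O(\delta)$.

For the remaining term, replace $\xi^n$ by $\xi^n-\xi^m$ and sum by parts:
$$\tau\sum_{n=s}^m\langle D\xi^n,\mathcal E^ny^n\rangle=\tau\sum_{n=s}^m\langle\xi^n-\xi^m,D^*(\mathcal Ey)^n\rangle+\sum_{\substack{0\le i<s,\ j\le s\\ s\le i+j\le m}}\alpha_j\langle\xi^i-\xi^m,\mathcal E^{i+j}y^{i+j}\rangle .$$
By (a) and (34), the first sum is at most
$$C_M\delta\,\tau\sum_n\big(\tau^{1/2}+h^{-1/2}\min(h,\sigma_n)\big)\sigma_n^{-3/2}\le C_M\delta .$$
The second sum is $O(\delta)$ by (31), because (a) implies $\|\xi^i-\xi^m\|_{-1}\lesssim\delta\sigma_i^{1/2}$. This proves the claim.

Taking the supremum over $\psi$ in (35), we get
$$L_m\le C\kappa M^{-1/2}K_m+C_MJ_m.\tag{36}$$
The first constant is independent of $M$ and of the constants in (a)–(c), and it is uniform for $\kappa\le1$.

**Step 3: high frequencies.** Let $\zeta=A^{-1}(1-e^{-\ell A})\Pi\psi$. Then $\psi-\psi_\ell=-\Delta\zeta+\nabla\chi$ for some $\chi$, with
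$$\|\zeta\|_{H^1}\lesssim\ell^{1/2},\qquad\|\zeta\|_{H^2}+\|\chi\|_{H^1}\lesssim1 .$$
The multiplicative trace inequality gives $\|\nabla\zeta\|_{\Gamma^m}\lesssim\ell^{1/4}$. By (25),
$$(\theta^m,\psi-\psi_\ell)_m=(\nabla\theta^m,\nabla\zeta)_m-\langle\theta^m,\partial_\nu\zeta\rangle_m+(\theta^m,\nabla\chi)_m\lesssim(\ell^{1/2}+h^{1/2}\ell^{1/4}+h)\,\mathcal N_m .$$
Consequently
$$\|\theta^m\|_m\le L_m+C(M^{1/2}+\kappa^{1/2})\,\tau^{1/2}\mathcal N_m.\tag{37}$$

**Step 4: the case $s\ge3$.** Take $M=\kappa\le1$. Then (26), (29), (36) and (37) give
$$K_m\le C\kappa^{1/2}K_m+C_MJ_m,$$
with $C$ independent of $\kappa$. Choose $\kappa_0\le1$ with $C\kappa_0^{1/2}\le1/2$. Then $K_m\le C_MJ_m$, and (8) finishes the proof in this case.

**Step 5: the case $s\le2$, with $\kappa$ arbitrary.** With norms in $L^2(\mathbb R^d)$, put
$$G_n=\tfrac12\|\bar\theta^n\|^2\quad(s=1),\qquad G_n=\tfrac14\big(\|\bar\theta^n\|^2+\|2\bar\theta^n-\bar\theta^{n-1}\|^2\big)\quad(s=2),$$
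and $G_n=0$ for $n<s$. The standard BDF identities give $\tau(D\bar\theta^n,\theta^n)_n\ge G_n-G_{n-1}$. Testing (24) with $(\theta^n,-\pi^n)$ therefore yields
$$G_n-G_{n-1}+c\tau\mathcal N_n^2\le C\tau\|g^n\|_*^2 .$$
Let $M\ge\kappa$. Using (37) and (29), we obtain for $n\le m$
$$G_n-G_{n-1}+cM^{-1}\|\theta^n\|_n^2\le C\Big(M^{-1}\max_{i\le m}L_i^2+J_m^2\Big).$$
This also holds trivially for $n<s$.

Choose $n\in\{s,\dots,m\}$ with $G_n$ maximal, and add the inequalities for $n,\dots,n-s+1$. We have $G_n-G_{n-s}\ge0$ and $G_n\simeq\sum_{j<s}\|\bar\theta^{n-j}\|^2$. Hence $G_n\lesssim\max_{i\le m}L_i^2+MJ_m^2$. By (29) and (36),
$$K_m\le C\kappa M^{-1/2}K_m+C_MJ_m .$$
Choose $M$ so large that $C\kappa M^{-1/2}\le1/2$, and apply (8). ∎

## 7. Proof of Theorem 1

Put $\delta=(h\tau)^{1/2}\varepsilon$. The step conditions imply
$$h^{3/2}\varepsilon\lesssim\delta\lesssim h\varepsilon,\qquad\varepsilon\lesssim\tau,\qquad\varepsilon^2\lesssim\delta.\tag{38}$$
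Define $\Theta^n$ by
$$U_h^n=R^nU^n+R^nZ^n+\Theta^n .$$
Then $\Theta^n=0$ for $n<s$. The velocity error is
$$e^n=u_h^n-u^n=-\rho^n+z_R^n+\theta^n=\bar z^n+\theta^n-\eta^n .$$

We show by induction that the scheme is solvable and $|||\theta^n|||_n\le\varepsilon$. Suppose this holds for $n<m$. By (16) and Lemma 5, $\|\hat e^n\|_{H^1(\Omega^n)}\lesssim\varepsilon$ for $s\le n\le m$.

**Solvability.** The field $\hat u_h^m$ is bounded in $H^1(\Omega^m)$, so
$$|(\hat u_h^m\cdot\nabla v,v)_m|\lesssim|||v|||_m^{3/2}\|v\|_m^{1/2}.$$
For small $\tau$, this is absorbed by the coercive terms $c|||v|||_m^2+\alpha_0\tau^{-1}\|v\|_m^2$. So the homogeneous problem has zero velocity, and its pressure is constant by Lemma 2. Both sides of (3) vanish for $V=(0,1)$. Hence step $m$ is uniquely solvable, up to a pressure constant.

**The error equation.** By (2) and the definition of $R^n$, the expression
$$(Du^n+\hat u^n\cdot\nabla u^n,v)_n+B_h^n(R^nU^n,V)$$
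equals the right side of (3) plus $(\mathfrak d^n,v)_n$. By (20),
$$(D\bar z^n+\mathcal C^n\bar z,v)_n+B_h^n(R^nZ^n,V)=-(\mathfrak d^n,v)_n .$$
Subtracting both identities from (3) gives (24) for $s\le n\le m$, with
$$g^n(v)=(D\eta^n+\mathcal C^n\eta,v)_n-\big(D(\theta-\bar\theta)^n+\mathcal C^n\theta+\hat e^n\cdot\nabla e^n,\,v\big)_n .$$

**The hypotheses of Proposition 7.** Take $\xi^n=\bar\eta^n$ and
$$\langle\mu^n,\varphi\rangle=\int_{\mathbb R^d}(\hat\xi^n\cdot\nabla u^n)\cdot\varphi-\xi^n\cdot(\hat u^n\cdot\nabla\varphi).$$
Condition (a) follows from (22) and (38). By (21), $\|\mu^n\|_{-1}\lesssim h\varepsilon$ and $\|\mu^n\|_{-2}\lesssim h^2\varepsilon$, which gives (b).

To check (c), let $|||v|||_n=1$. The remainder $l^n(v)$ has five parts. The maxima below run over $n-s\le i\le n$.

1. The difference $(D\eta^n,v)_n-\langle D\xi^n,\mathcal E^nv\rangle$ consists of integrals over the sets $\Omega^n\triangle\Omega^i$. By (1), (14) and (23), it is $\lesssim\tau^{-1}\cdot\tau\varepsilon\cdot(h\tau)^{1/2}=\delta$.

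2. The difference $(\mathcal C^n\eta,v)_n-\langle\mu^n,\mathcal E^nv\rangle$ consists of such integrals without the factor $\tau^{-1}$, and of the boundary term $\langle(\hat u^n\cdot\nu)\eta^n,v\rangle_n$. By (21), the boundary term is $\lesssim h^{3/2}\varepsilon\lesssim\delta$.

3. By (1), (14) and (26), $|(D(\theta-\bar\theta)^n,v)_n|\lesssim h\max_i\mathcal N_i\lesssim K_n$.

4. After integrating $\hat u^n\cdot\nabla\theta^n$ by parts, $|(\mathcal C^n\theta,v)_n|\lesssim K_n+h\max_i\mathcal N_i\lesssim K_n$.

5. By the embedding $H^1\subset L^4$, (26) and (38), $|(\hat e^n\cdot\nabla e^n,v)_n|\lesssim\varepsilon(\varepsilon+\mathcal N_n)\lesssim\delta+K_n$.

Proposition 7 now gives $K_m\lesssim\delta$, with a constant independent of $m$. By (26),
$$|||\theta^m|||_m\le Ch^{1/2}\varepsilon .$$
This is at most $\varepsilon$ for small $h$, which closes the induction.

**Velocity.** By (18), Lemma 5 and (38),
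$$\|e^n\|_n\lesssim h^{k+1}+\tau^s+\delta\lesssim h^{k+1}+\tau^s .$$
Likewise, (16) gives $\|\nabla e^n\|_n\lesssim\varepsilon$.

**Pressure.** Since $K_n\lesssim(h\tau)^{1/2}\varepsilon$, estimate (27) becomes
$$|(\nabla\pi^n,\nabla\phi)_n|\lesssim\varepsilon\|\phi\|_{H^2}.\tag{39}$$
Normalize $(\pi^n,1)_n=0$. Let $\phi$ be an extension of the mean-zero solution of $-\Delta\phi=\pi^n$ in $\Omega^n$ with $\partial_\nu\phi=0$. Then $(\nabla\pi^n,\nabla\phi)_n=\|\pi^n\|_n^2$ and $\|\phi\|_{H^2}\lesssim\|\pi^n\|_n$. So $\|\pi^n\|_n\lesssim\varepsilon$. The pressures of $U^n-R^nU^n$ and $R^nZ^n$ are $O(\varepsilon)$ in $L^2(\Omega^n)$, by (16) and Lemma 5.

**Force.** The velocity gradient and the pressure of $U^n-R^nU^n$ are $O(h^k)$ in $L^2(\Gamma^n)$, by (9), (19) and Lemma 3. Those of $R^nZ^n$ are $O(\tau^s)$, by the trace theorem, (16) and Lemma 5. Also $\|\nabla\theta^n\|_{\Gamma^n}\lesssim h^{-1/2}|||\theta^n|||_n\lesssim\varepsilon$.

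Finally, take a smooth compactly supported $\phi$ that equals the coordinate $x_i$ near $\Gamma'$ and vanishes near the other components of $\Gamma^n$. By (39) and the pressure bound,
$$\int_{\Gamma'}\pi^n\nu_i=(\nabla\pi^n,\nabla\phi)_n+(\pi^n,\Delta\phi)_n=O(\varepsilon).$$
This completes the proof. ∎

**Remark.** The theorem also holds for the Stokes and Oseen equations considered in [17, 12]. In the proof, take $\mathcal C^nv=0$ or $\mathcal C^nv=w^n\cdot\nabla v^n$, define $\mu^n$ accordingly, and put $\mathfrak d^n=Du^n-\partial_tu(t_n)$. The quadratic term is then absent.

## References

1. M. Bercovier, O. Pironneau, Error estimates for finite element method solution of the Stokes problem in the primitive variables, *Numer. Math.* 33 (1979).
2. E. Burman, S. Frei, A. Massing, Eulerian time-stepping schemes for the non-stationary Stokes equations on time-dependent domains, *Numer. Math.* 150 (2022); arXiv:1910.03054.
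3. M. A. Fernández, B. Li, M. Olshanskii, Convergence of a CutFEM for fluid–structure interaction with a deforming interface, arXiv:2608.08140 (2026).
4. H. Fujita, H. Morimoto, On fractional powers of the Stokes operator, *Proc. Japan Acad.* 46 (1970).
5. V. Girault, R. H. Nochetto, L. R. Scott, Maximum-norm stability of the finite element Stokes projection, *J. Math. Pures Appl.* 84 (2005).
6. J. Guzmán, D. Leykekhman, Pointwise error estimates of finite element approximations to the Stokes problem on convex polyhedra, *Math. Comp.* 81 (2012).
7. J. Guzmán, M. Olshanskii, Inf-sup stability of geometrically unfitted Stokes finite elements, *Math. Comp.* 87 (2018).
8. J. Guzmán, M. A. Sánchez, Max-norm stability of low order Taylor–Hood elements in three dimensions, *J. Sci. Comput.* 65 (2015).
9. A. Inoue, M. Wakimoto, On existence of solutions of the Navier–Stokes equation in a time dependent domain, *J. Fac. Sci. Univ. Tokyo Sect. IA* 24 (1977).
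10. C. Lehrenfeld, M. Olshanskii, An Eulerian finite element method for PDEs in time-dependent domains, *ESAIM: M2AN* 53 (2019).
11. A. Massing, M. G. Larson, A. Logg, M. E. Rognes, A stabilized Nitsche fictitious domain method for the Stokes problem, *J. Sci. Comput.* 61 (2014).
12. M. Neilan, M. Olshanskii, An Eulerian finite element method for the linearized Navier–Stokes problem in an evolving domain, *IMA J. Numer. Anal.* 44 (2024); arXiv:2308.01444.
13. M. Olshanskii, A. Reusken, P. Schwering, An Eulerian finite element method for tangential Navier–Stokes equations on evolving surfaces, arXiv:2302.00779 (2023).
14. M. Olshanskii, H. von Wahl, Stability of instantaneous pressures in an Eulerian finite element method for moving boundary flow problems, arXiv:2412.17657 (2024).
15. V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, 2006.
16. R. Verfürth, Error estimates for a mixed finite element approximation of the Stokes equations, *RAIRO Anal. Numér.* 18 (1984).
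17. H. von Wahl, T. Richter, C. Lehrenfeld, An unfitted Eulerian finite element method for the time-dependent Stokes problem on moving domains, *IMA J. Numer. Anal.* 42 (2022); arXiv:2002.02352.
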